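# A short, self-contained proof of the structure theorem for graphs excluding a tripod under self-intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski, Lozin, Milanič, Munaro, Paulusma and Zamaraev proved that a graph with no false twins, no clique cutset of size at most two, and no self-intersection isomorphic to $tS_{t,t,t}$ is complete or has bounded treewidth. Their proof relies on the treewidth dichotomy of Lozin and Razgon. We give a short proof whose only outside tool is depth-first search. It also proves more: without any assumption on twins, the graph is complete, is complete bipartite, or has treewidth less than $103t^3$.

## 1. Introduction

Graphs are finite and simple. An *embedding* of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges to edges. If one exists, we say that $G$ *contains* $H$. We write $x\sim y$ for adjacency in $G$, and $+$ for disjoint union.

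A *spider* consists of a *centre* and three disjoint paths, its *legs*, whose first vertices are joined to the centre. The centre has *depth* $0$, and the $i$-th vertex of a leg has depth $i$. Let $S_\ell=S_{\ell,\ell,\ell}$ be the spider with $\ell$ vertices in each leg, and let $kS_\ell$ be the disjoint union of $k$ copies of it.

Following Alekseev and Sorochan [1], a *self-intersection* of $G$ is a graph $\left(\bigcap_i V(G_i),\bigcap_i E(G_i)\right)$, where $G_1,\dots,G_k$ are isomorphic to $G$. Let $\mathcal X_t$ be the class of graphs with no self-intersection isomorphic to $tS_t$. A *clique cutset* is a clique, possibly empty, whose deletion leaves a disconnected graph. *False twins* are two non-adjacent vertices with the same neighbourhood.

### Previous work

The following is the main theorem of Dabrowski, Lozin, Milanič, Munaro, Paulusma and Zamaraev [7].

**Theorem A.** *For every $t\ge1$ there is a constant $c$ such that every $G\in\mathcal X_t$ with no false twins and no clique cutset of size at most $2$ is complete or satisfies $\operatorname{tw}(G)\le c$.*

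The only earlier proof I know is the one in [7]. It treats large induced bicliques, large cliques and line graphs of spiders separately, using nine lemmas and two intermediate theorems. It then applies the theorem of Lozin and Razgon [9] that treewidth is bounded on graphs with no induced $K_r$, $K_{r,r}$, $rS_r$ or line graph of $rS_r$. No value of $c$ is given.

### What is new

We prove a stronger statement from first principles.

**Theorem B.** *Let $t\ge1$, and let $G\in\mathcal X_t$ have no clique cutset of size at most $2$. Then $G$ is complete, $G$ is complete bipartite, or $\operatorname{tw}(G)<103t^3$.*

A complete bipartite graph on at least three vertices has false twins, so Theorem B implies Theorem A.

The main simplification is to use the hypothesis $G\in\mathcal X_t$ only once. It gives a single non-edge of $tS_t$ that every embedding maps to an edge of $G$. This is a rule for finding new edges in $G$. The rule turns spiders into a large biclique, and then makes that biclique span $G$.

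Neither the spiders nor the biclique need to be induced. We therefore need no Lozin–Razgon theorem, grid theorem or Ramsey argument. Cliques and bicliques are handled together, and line graphs do not appear.

**Ideas from elsewhere.** Lemma 1 is a pair-by-pair version of a vertex-by-vertex criterion in [7]. The idea in Lemma 4 of routing a spider along two or three paths attached to a biclique or clique also comes from [7]. Taking bags along a depth-first search tree, as in Lemma 2, is standard; see [3, 4]. Growing a biclique by an edge-forcing rule resembles arguments in graph bootstrap percolation [8]. No result of these papers is used in the proof.

## 2. The proof

Fix $t\ge 1$ and put
$$H=tS_t,\qquad m=|V(H)|+2=3t^2+t+2,\qquad L=3mt.$$
Note that $6\le m\le 6t^2$ and $m>t$.

A pair of distinct non-adjacent vertices of $H$ is *forced* for $G$ if every embedding of $H$ in $G$ maps it to an edge.

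**Lemma 1.** *Every $G\in\mathcal X_t$ has a forced pair.*

*Proof.* Suppose not. For each non-edge $e$ of $H$, choose an embedding $\varphi_e$ that maps $e$ to a non-edge of $G$. Let $G_e$ be the copy of $G$ in which $\varphi_e(x)$ is renamed $x$ for each $x\in V(H)$, and the other vertices receive new names used in no other copy. There are at least two copies, so their common vertex set is $V(H)$. Each copy has all the edges of $H$, and $G_e$ lacks $e$. Hence $\bigcap_e G_e=H$, a contradiction. ∎

### Large treewidth gives spiders

**Lemma 2.** *If $F=S_{\ell_1}+\dots+S_{\ell_k}$ and $\operatorname{tw}(G)\ge|V(F)|$, then $G$ contains $F$.*

*Proof.* Deleting a vertex lowers treewidth by at most one, so we can find and delete the spiders one at a time. It therefore suffices to find $S_\ell$ in a connected graph $G$ with $\operatorname{tw}(G)\ge3\ell$.

Take a depth-first search tree $T$ of $G$, so that every edge of $G$ joins a vertex to one of its ancestors. Let $P_x$ be the path in $T$ from the root to $x$. Let the bag $\beta(x)$ consist of the vertices that are among the first $\ell$ or the last $2\ell$ vertices of $P_x$. For each vertex $y$, the nodes $x$ with $y\in\beta(x)$ form a subtree of $T$ rooted at $y$.

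The bags have size at most $3\ell$, so they do not form a tree decomposition. Hence some edge $xy$, with $y$ on $P_x$, has $y\notin\beta(x)$. Then $P_x$ has at least $\ell$ vertices before $y$ and at least $2\ell$ after it. So $y$ is the centre of an $S_\ell$. Its legs are the $\ell$ vertices just before $y$, the $\ell$ vertices just after $y$, and the last $\ell$ vertices of $P_x$, read backwards from $x$. ∎

### Spiders give a biclique

From now on we write a forced pair as $u,v$, where $u$ has depth $a$, $v$ has depth $b$, and $a\ge b$.

**Lemma 3.** *If $G$ has a forced pair and contains $S_L+2mS_t$, then $G$ contains $K_{m,m}$.*

*Proof.* There are three possible positions for the pair.

**Case 1: $u$ and $v$ lie in different components of $H$.** Choose a vertex of depth $a$ in each of $m$ copies of $S_t$, and a vertex of depth $b$ in each of the other $m$ copies. Any vertex of the first kind and any vertex of the second kind are the images of $u$ and $v$ under an embedding of $H$. They are therefore adjacent, which gives $K_{m,m}$.

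In the other two cases, let the copy of $S_L$ have centre $x_0$ and legs $x_1\dots x_L$, $y_1\dots y_L$ and $z_1\dots z_L$. Call a spider in $G$ *good* if it uses only these vertices and each of its legs has at least $t$ vertices. A good spider together with $t-1$ of the copies of $S_t$ contains $H$, so we can apply the forced pair to it.

**Case 2: $u$ and $v$ lie on different legs of one component.** Here $b\ge1$. In a good spider, the $a$-th vertex of any leg is adjacent to the $b$-th vertices of the other two legs. This allows the following *move*: choose a leg, delete its first $a$ vertices, and delete the first $b-1$ vertices of each other leg. The three remaining paths are the legs of a new spider, centred at the $a$-th vertex of the chosen leg.

A move shortens each leg by at most $t$. Starting from $S_L$, the spider therefore stays good during any $2m$ moves. Given $i,j\in\{1,\dots,m\}$, choose the $x$-leg $i$ times, the $y$-leg $j$ times, and the $z$-leg $2m-i-j$ times. The $x$-leg loses its first $f(i)$ vertices and the $y$-leg its first $f(j)$, where
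$$f(i)=ia+(2m-i)(b-1).$$
Applying the forced pair to the resulting spider gives
$$x_{f(i)+a}\sim y_{f(j)+b}\qquad(1\le i,j\le m).$$
Since $a>b-1$, the function $f$ is injective, and we have found $K_{m,m}$.

**Case 3: $v$ lies on the path from $u$ to its centre.** Put $d=a-b-1$. Then $d\ge1$, because $u$ and $v$ are non-adjacent. We first show:

> $(*)$ If a good spider has centre $x_s$ and a leg $x_{s+1}\dots x_L$, then $x_{s+b}\sim x_r$ for every $r\le L-t$ of the form $r=s+b+1+kd$ with $k\ge0$.

This is clear for $k=0$. If $x_{s+b}\sim x_r$, use this edge as a shortcut, omitting the vertices between its ends from the leg. The new spider is good, and in it $x_{s+b}$ has depth $b$ and $x_{r+d}$ has depth $a$. Hence $x_{s+b}\sim x_{r+d}$, and $(*)$ follows by induction.

Now let $m\le i<2m\le j<3m$ and $s=b+1+id$. Both uses of $(*)$ below are in range, since
$$s\le 2b+2+jd\le j(b+1+d)=ja\le L-t.$$
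Applying $(*)$ to $S_L$ gives $x_b\sim x_s$. So $x_s$ is the centre of a good spider with legs
$$x_{s+1}\dots x_L,\qquad x_{s-1}\dots x_{b+1},\qquad x_b\dots x_0\,y_1\dots y_L,$$
the second of which has $id>t$ vertices. Applying $(*)$ to this spider with $k=j-i$ gives
$$x_{2b+1+id}\sim x_{2b+2+jd}\qquad(m\le i<2m\le j<3m).$$
These $2m$ vertices are distinct, so again we have $K_{m,m}$. ∎

### A maximal biclique spans the graph

**Lemma 4.** *If $G$ has a forced pair, contains $K_{m,m}$, and has no clique cutset of size at most $2$, then $G$ is complete or complete bipartite.*

*Proof.* Choose disjoint sets $A,B$ of at least $m$ vertices each, with all edges between them present, such that $K=A\cup B$ is as large as possible. Edges inside $A$ or $B$ are allowed.

We will use the following *greedy extension*. Suppose we have embedded some subtrees of $H$, at most one from each component, and every placed vertex with an unplaced neighbour lies in $K$. Then we can complete the embedding inside $K$, one vertex at a time. Start each untouched component anywhere in $K$, and put each further vertex on the side opposite to its unique placed neighbour. Since $m>|V(H)|$, there is always room, even if one vertex on each side is kept in reserve.

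**Step 1: $G[K]$ is complete or complete bipartite, and it is complete if $u$ and $v$ lie in different components.**

Suppose that $p,q\in K$ are distinct and non-adjacent, say $p,q\in A$. If $u$ and $v$ lay in different components, we could map them to $p$ and $q$ and extend greedily, which is impossible for a forced pair. So they are joined in $H$ by a path, of length $k\ge2$ say. For the same reason, $G[K]$ has no $p$–$q$ path of length $k$.

If $k$ were even, alternating between $A$ and $B$ would give such a path. So $k$ is odd. If $B$ contained an edge $rs$, starting with $p,r,s$ and then alternating would give such a path. So $B$ is independent. In particular $B$ contains a non-adjacent pair, and by symmetry $A$ is independent too.

**Step 2: $K=V(G)$.**

Suppose that $C$ is a component of $G-K$, and let $N\subseteq K$ be its set of neighbours. If $|N|\le2$, then $N$ is a cutset and so is not a clique. Thus $|N|\ge2$, and $|N|\ge3$ if $K$ is a clique.

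We choose a vertex $w\in C$ and a *fan*: a set of paths from $w$ to $K$ that share only $w$ and meet $K$ only in their last vertices.

- If $u$ is not a centre, take a path through $C$ between two vertices of $N$, and let $w$ be its second vertex. This gives a fan of two paths, the first of which is a single edge.
- If $u$ is a centre, then so is $v$, as $b\le a$. By Step 1, $K$ is a clique, so $|N|\ge3$. Attach three vertices of $N$ as leaves to a spanning tree of $C$. The smallest subtree containing these leaves is a fan of three paths from some $w\in C$.

We may assume that $w$ has non-neighbours $p\in A$ and $q\in B$ outside the fan. If $w$ has at most two neighbours in $K$, this holds because $m\ge6$. Otherwise, replace the paths of the fan by single edges from $w$ to $K$. The required non-neighbours then exist by the maximality of $K$.

Now map $u$ to $w$. If $u$ is a centre, lay its three legs along the three paths of the fan. Otherwise, lay the edge from $u$ towards its centre on the first path, and lay the part of the leg beyond $u$ along the second. In each case, stop when the leg or the path ends.

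Every vertex placed outside $K$ now has all its neighbours placed. Moreover, $v$ has not been placed. Indeed, if $u$ is a centre, then $v$ is in another component. Otherwise, $v$ is neither adjacent to $u$ nor deeper than $u$.

Extend greedily, keeping $p$ and $q$ in reserve. When the turn of $v$ comes, put it on whichever of $p,q$ is on the required side. This embedding maps the forced pair to a non-edge, a contradiction. ∎

**Proof of Theorem B.** By Lemma 1, $G$ has a forced pair. The forest $S_L+2mS_t$ has $15mt+2m+1\le103t^3$ vertices. If $\operatorname{tw}(G)\ge103t^3$, then $G$ contains this forest by Lemma 2, and hence contains $K_{m,m}$ by Lemma 3. By Lemma 4, $G$ is complete or complete bipartite. ∎

## 3. Remarks

None of the following is needed for the proof.

**1. Pathwidth.** Theorem B also holds with pathwidth in place of treewidth. Bienstock, Robertson, Seymour and Thomas [2] proved that, for every forest $F$, a graph of pathwidth at least $|V(F)|-1$ has an $F$ minor. If $F$ is a disjoint union of spiders, it has maximum degree three, so such a graph contains a subdivision of $F$. That subdivision contains $F$ itself. Use this in place of Lemma 2.

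**2. The bound is within a factor $O(t)$ of optimal.** For $t\ge2$, consider the complement of the cycle on $3t^2+t-1$ vertices. It lies in $\mathcal X_t$ because it has fewer vertices than $H$. It is 3-connected, is not complete, and has no false twins. Its treewidth is at least its minimum degree, which is $3t^2+t-4$.

**3. Bipartite graphs.** Lemma 4 uses cutsets of size two only when $K$ is a clique. Hence every 2-connected bipartite graph in $\mathcal X_t$ is complete bipartite or has treewidth less than $103t^3$. This is the structural fact behind the dichotomies in [7] for clique-width, satisfiability and induced matchings.

**4. Cutsets of size two matter in general.** Take a clique and add any number of vertices, each adjacent to exactly two clique vertices and nothing else. In any self-intersection of this graph, the vertices of degree at least three are pairwise adjacent. So the graph lies in $\mathcal X_t$ for all $t\ge2$. Adding one vertex for each pair in a large clique gives a non-complete 2-connected graph with no false twins and large treewidth.

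The same construction gives at least $\binom k2^{3k}=k^{(6-o(1))k}$ graphs on the vertex set $\{1,\dots,4k\}$. A class of bounded twin-width has at most $n!\,c^n$ graphs on $\{1,\dots,n\}$ for some constant $c$ [5], which is $k^{(4+o(1))k}$ when $n=4k$. So for $t\ge2$ the class $\mathcal X_t$ has unbounded twin-width. It also has unbounded clique-width, since bounded clique-width implies bounded twin-width [6]. This confirms the conjecture on clique-width in the arXiv version of [7], and refutes the expectation stated there that these classes have bounded twin-width.
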